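\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{First-order intertwining of spherical $\alpha^2$-dynamo operators:\\
A short proof of the no-go theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the no-go theorem of G\"unther and Stefani,
according to which two spherical $\alpha^2$-dynamo operators cannot be
partners in a $J$-symmetric first-order factorization. A diagonal rescaling
reduces the problem to five scalar identities. One of them forces a certain
product to have a negative limit at the center of the sphere, and the other
four then force this limit to be zero. No matrix Riccati equation has to be
analyzed and no computer algebra is needed. The contradiction arises for each
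individual pair of angular mode numbers.
\end{abstract}

\section{Introduction}

The spherical $\alpha^2$-dynamo is a basic model of magnetic field generation
in mean-field magnetohydrodynamics \cite{KR}. It is specified by a radial
profile $\alpha(r)$, and attempts to recover this profile from spectral data
\cite{SG} raise the question whether different profiles can share a spectrum.
In quantum mechanics, the usual source of such coincidences is the
factorization method \cite{LR}: the operators $AA^\dagger$ and $A^\dagger A$
are intertwined by $A$, which therefore transports solutions of one eigenvalue
equation to the other. The method extends to operators which are symmetric in
an indefinite metric \cite{M}. G\"unther and Stefani \cite{GS} found that the
dynamo operator has such a symmetry, but that the method nevertheless fails
for it; see also \cite{G}.

Let us fix the setting. With $p=-i(\p+1/r)$ and $\p=d/dr$, the dynamo operator
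for the angular mode number $l\ge1$ is
\begin{equation}\label{H}
\hat H_l[\alpha]=\begin{pmatrix}
-p^2-\frac{l(l+1)}{r^2}&\alpha\\[1ex]
p\alpha p+\alpha\frac{l(l+1)}{r^2}&-p^2-\frac{l(l+1)}{r^2}
\end{pmatrix},\qquad 0<r<1 .
\end{equation}
Profiles are assumed to be strictly positive on $[0,1]$ and of class
$C^3[0,1]$ (in \cite{GS} they are $C^4$). The operator (\ref{H}) is invariant
under
$$
C\mapsto C^\sharp:=JC^\dagger J,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
where $\dagger$ is the formal adjoint. The intertwining Ansatz of \cite{GS}
asks for a real constant $E$ and complex $2\times2$ matrix functions
$\hat R,\hat Q$ such that, as differential expressions,
\begin{equation}\label{ansatz}
\begin{gathered}
E-\hat H_{l_0}[\alpha_0]=\hat A\hat A^\sharp,\qquad
E-\hat H_{l_1}[\alpha_1]=\hat A^\sharp\hat A,\\
\hat A=i\hat Rp+\hat Q,\qquad \hat A^\sharp=-ip\hat R^\sharp+\hat Q^\sharp .
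\end{gathered}
\end{equation}
We take $\hat R,\hat Q\in C^2(0,1)$, with no restriction at the
endpoints.\footnote{Allowing $\hat Q\in C^1$ gives nothing more. By the second
identity in (\ref{ansatz}), $\hat R$ is invertible and
$(\hat R^\sharp\hat Q)'-\hat Q^\sharp\hat Q$ is as smooth as $\alpha_1$, so
that $\hat Q\in C^2$.} The no-go theorem says that (\ref{ansatz}) has no
solution.

The proof in \cite{GS} converts (\ref{ansatz}) into two coupled matrix Riccati
equations, linearizes them, and deduces $l_1=l_0+1$ from the asymptotics of
their matrix solutions. It then extracts two equations for one matrix
component, only one of which contains $l_1$, and concludes from the
requirement that the profiles be independent of the mode number. We know of no
simpler argument in the later literature, which has turned to solvable
profiles \cite{GSS} and spectral estimates \cite{GLT}.

The proof below is direct. In section \ref{s2} we rescale the two field
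components so that both operators have the same constant leading coefficient.
In section \ref{s3} we show that the intertwiner may be taken real, and we
read off five scalar identities. In section \ref{s4} we let $r\to0$ in these
identities and obtain the theorem, with $l_0$ and $l_1$ kept fixed throughout.
Section \ref{s5} comments on the scope of the result and on the ingredients
shared with earlier work.

\section{$J$-symmetric normal form of the dynamo operator}\label{s2}

Suppose that (\ref{ansatz}) holds. For $j=0,1$ we put
$$
w_j=\frac{\alpha_j'}{2\alpha_j},\qquad v_j=\frac{l_j(l_j+1)}{r^2},\qquad
D_j=\diag\bigl(\alpha_j^{1/2},\alpha_j^{-1/2}\bigr),
$$
and we abbreviate
$$
q=w_0-w_1,\qquad w=w_0+w_1,\qquad v=\tfrac12(v_0+v_1).
$$
Note that $q,w\in C^2[0,1]$ and that $r^2v$ is a positive constant. Define
$$
L_j=(rD_j)\bigl(E-\hat H_{l_j}[\alpha_j]\bigr)(rD_j)^{-1},\qquad
A=(rD_0)\hat A\,(rD_1)^{-1}=:R\p+Q .
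$$
Conjugation by $r$ turns $ip$ into $\p$ and the measure $r^2dr$ into $dr$, so
from now on $\p^\dagger=-\p$. Since $D_j^\sharp=D_j^{-1}$, the Ansatz keeps
its form:
\begin{equation}\label{fact}
L_0=AA^\sharp,\qquad L_1=A^\sharp A,\qquad\text{and hence}\qquad L_0A=AL_1 .
\end{equation}
From $\alpha_j^{\pm1/2}\,\p\,\alpha_j^{\mp1/2}=\p\mp w_j$ we get
\begin{equation}\label{L}
L_j=\begin{pmatrix}
-(\p-w_j)^2+v_j+E&-\alpha_j^2\\
(\p+w_j)(\p-w_j)-v_j&-(\p+w_j)^2+v_j+E
\end{pmatrix}.
\end{equation}
Thus $L_j=-K\p^2+2w_j\tau\p+(\text{terms of order zero})$, with the constant
matrices
$$
K=I-\sigma,\qquad \sigma=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

\section{Consistency conditions}\label{s3}

\subsection{Reduction to a real intertwiner}

The leading terms of the two factorizations give $RR^\sharp=R^\sharp R=K$.
Therefore $KR=RR^\sharp R=RK$, so $R$ commutes with $\sigma$ and has the form
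$R=\rho I+\kappa\sigma$. The equation $RR^\sharp=K$ then says that
$|\rho|=1$ and $\re(\bar\rho\kappa)=-\frac12$. The coefficients of $\p^2$ in
$L_0A=AL_1$ give $[\sigma,Q]=2KR'+2w_1R\tau-2w_0\tau R$, that is,
\begin{equation}\label{comm}
\begin{pmatrix}-Q_{12}&0\\Q_{11}-Q_{22}&Q_{12}\end{pmatrix}
=2\begin{pmatrix}\rho'-q\rho&0\\ \kappa'-\rho'+w\kappa&\rho'+q\rho\end{pmatrix}.
\end{equation}
The trace shows that $\rho$ is constant. Dividing $A$ by this constant phase,
we may assume $\rho=1$. Then
$$
\re\kappa=-\tfrac12,\qquad Q_{12}=2q,\qquad \re(Q_{22}-Q_{11})=w .
$$
In other words, $A=X+iY$, where $X$ and $Y$ have real coefficients and
\begin{equation}\label{XY}
X=\begin{pmatrix}\p+f&2q\\-\frac12(\p+h)&\p+g\end{pmatrix},\quad g-f=w,
\qquad
Y=\begin{pmatrix}s&0\\T&t\end{pmatrix}.
\end{equation}
Here $f,g,h,s,t$ are functions and $T$ is an operator of order at most one.
Observe that $q$ cannot vanish on an interval, since $AA^\sharp$ would be
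lower triangular there, unlike $L_0$.

We claim that $Y$ only shifts $E$. As $L_0$ and $L_1$ are real, the real parts
of (\ref{fact}) are
\begin{equation}\label{real}
L_0=XX^\sharp+YY^\sharp,\qquad L_1=X^\sharp X+Y^\sharp Y,\qquad L_0X=XL_1 .
\end{equation}
Multiplying out, we find $YY^\sharp=\beta I+\gamma_0\sigma$ and
$Y^\sharp Y=\beta I+\gamma_1\sigma$ with
$$
\beta=st,\qquad \gamma_0=Tt+tT^\dagger,\qquad \gamma_1=T^\dagger s+sT .
$$
The first-order terms in $\gamma_0$ and $\gamma_1$ cancel, so these are
functions. By (\ref{real}),
$$
(\beta I+\gamma_0\sigma)X=X(\beta I+\gamma_1\sigma).
$$
The coefficients of $\p$ give $\gamma_0=\gamma_1$, and the two diagonal
entries then give $-2q\gamma_0=\beta'=2q\gamma_0$. Hence $\beta$ is constant
and $q\gamma_0=0$. Since $q\ne0$ on a dense set, $\gamma_0=\gamma_1=0$. After
renaming $E-\beta$ as $E$, we have
\begin{equation}\label{factX}
L_0=XX^\sharp,\qquad L_1=X^\sharp X,\qquad
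X^\sharp=\begin{pmatrix}-\p+g&2q\\-\frac12(-\p+h)&-\p+f\end{pmatrix}.
\end{equation}

\subsection{Five scalar identities}

We compare the terms of order zero in (\ref{L}) and (\ref{factX}), which
amounts to applying both sides to constant vectors. The entries $11$, $21$ and
$12$ give the following three rows, with $L_0$ on the left and $L_1$ on the
right:
{\small
\begin{align*}
g'+fg-qh&=w_0'-w_0^2+v_0+E, & -f'+fg-qh&=w_1'-w_1^2+v_1+E,\\
\tfrac12(g+h)'+gh&=w_0'+w_0^2+v_0, & -\tfrac12(f+h)'+fh&=w_1'+w_1^2+v_1,\\
2q'+4qf&=-\alpha_0^2, & -2q'+4qg&=-\alpha_1^2 .
\end{align*}}%
Because $g-f=w_0+w_1$, we can define functions $\chi$ and $\eta$ by
$$
f=\chi-w_1,\qquad g=\chi+w_0,\qquad h=\chi+\tfrac12q+\eta .
$$
Then $f+g=2\chi+q$ and $fg-qh=\chi^2-q\eta-\frac12(w_0^2+w_1^2)$. Moreover
$w_0^2-w_1^2=qw$ and $w_0^2+w_1^2=\frac12(w^2+q^2)$. The difference and the
sum of the equations in the first row are therefore
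\begin{align}
2\chi'&=v_0-v_1-qw,\label{a}\\
\chi^2-v&=E+q\eta.\label{b}
\end{align}
The difference in the second row, simplified by (\ref{a}), and the sum in that
row are
\begin{align}
\eta'+w\eta&=w\bigl(\tfrac32q-\chi\bigr),\label{c}\\
2q\chi+2(\chi^2-v)+(2\chi+q)\eta&=\tfrac12(w'+w^2).\label{d}
\end{align}
The sum in the third row is
\begin{equation}\label{e}
8q\chi=-(\alpha_0^2+\alpha_1^2+4q^2).
\end{equation}

\section{No-go theorem}\label{s4}

We now compute the limit of $q\chi$ as $r\to0$ twice, first from (\ref{e}) and
then from (\ref{d}).

\subsection{The limit is negative}

Integration of (\ref{a}) gives, with constants $k$ and $c$,
$$
\chi=\frac kr+c-F,\qquad F(r):=\frac12\int_0^r q(x)w(x)\,dx=\cO(r).
$$
The linear equation (\ref{c}) has the integrating factor
$\sqrt{\alpha_0\alpha_1}$ and a right-hand side which is $\cO(1/r)$. Hence
$\eta=\cO(|\ln r|)$, and (\ref{b}) yields
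$$
\frac{k^2-r^2v}{r^2}+\frac{2kc}{r}=\cO(|\ln r|).
$$
As $r^2v$ is a positive constant, it follows that $k^2=r^2v>0$ and $c=0$.
Thus $q\chi=kq/r-qF$. By (\ref{e}) this has a finite negative limit, so
\begin{equation}\label{neg}
q(0)=0,\qquad \lim_{r\to0}q\chi=kq'(0)<0 .
\end{equation}
In particular, $q$ has a simple zero at the origin and $F=\cO(r^2)$.

\subsection{The limit is zero}

Equation (\ref{b}) now reads
\begin{equation}\label{b2}
E+q\eta=\chi^2-v=-\frac{2kF}{r}+F^2=\cO(r).
\end{equation}
Since $q\eta=\cO(r|\ln r|)$, we must have $E=0$, and division by $q$ shows
that $\eta$ is bounded. But then (\ref{c}) gives $\eta'=-kw(0)/r+\cO(1)$,
which is compatible with a bounded $\eta$ only if $w(0)=0$. Consequently
$F=\frac16q'(0)w'(0)r^3+\cO(r^4)$, and (\ref{b2}) and (\ref{c}) give in turn
$$
\eta=-\tfrac13kw'(0)\,r+\cO(r^2),\qquad \eta'=-kw'(0)+\cO(r).
$$
The two slopes must agree. Hence $w'(0)=0$ and $\eta=\cO(r^2)$.

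We have shown that $\chi^2-v$, $(2\chi+q)\eta$ and $w'+w^2$ all tend to zero.
By (\ref{d}) so does $q\chi$, in contradiction to (\ref{neg}). This proves the

\medskip\noindent{\bf No-go theorem.}
{\it Let $\alpha_0,\alpha_1\in C^3[0,1]$ be strictly positive, let
$l_0,l_1\ge1$, and let $E\in\mathbb R$. There is no operator
$\hat A=i\hat R(r)p+\hat Q(r)$ with complex $2\times2$ matrix coefficients of
class $C^2(0,1)$ such that
$$
\hat H_{l_0}[\alpha_0]-E=-\hat A\hat A^\sharp,\qquad
\hat H_{l_1}[\alpha_1]-E=-\hat A^\sharp\hat A .
$$}

\section{Concluding remarks}\label{s5}

The mode numbers entered the proof only through $r^2v>0$. No relation between
$l_0$ and $l_1$ had to be derived, and one of them may even be zero, a value
which the dynamo model excludes. Since we never compared different values of
$l$, the theorem also rules out profiles that are tuned to one particular pair
$(l_0,l_1)$, a possibility which the last step in \cite{GS} does not address.
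No boundary condition was used, and the Ansatz already fails on every interval
$(0,\varepsilon)$.

Several ingredients come from \cite{GS}: the use of $RR^\sharp R$ to determine
the leading coefficient, the function $q$, and the idea of examining the
origin. Our $\chi$ is the component called $b_1$ there, and (\ref{a}) and
(\ref{e}) correspond to the two equations for $b_1$ with which that proof
ends. A different way of making the leading coefficient constant, based on its
square root, appears in \cite{GSS}; the diagonal similarity was chosen here
because it preserves both factorizations at once. The simplification comes
from this normal form, from the reduction to real coefficients, and from the
use of (\ref{b})--(\ref{d}), which replace the asymptotic analysis of matrix
solutions by Taylor expansion of scalar functions.

Finally, the theorem, here as in \cite{GS}, concerns the Ansatz
(\ref{ansatz}), and it would be false for the bare intertwining relation. For
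constant $\alpha$ the classical ladder operator $a=ip+l/r$ \cite{LR} satisfies
$\hat H_{l-1}[\alpha]\,a=a\,\hat H_l[\alpha]$ as a differential expression,
although it factorizes neither operator. Intertwiners of higher order are not
covered by the present argument.

\end{document}
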